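\documentclass[a4paper,11pt,reqno]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\sE}{\mathsf E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\newcommand{\bW}{\mathbf W}
\newcommand{\bB}{\mathbf B}
\newcommand{\bX}{\mathbf X}
\newcommand{\bL}{\mathbf L}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bz}{\mathbf z}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\md}{\mathrm d}
\newcommand{\ve}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
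\newcommand{\La}{\Lambda}
\newcommand{\dbl}{d_{\mathrm{BL}}}
\newcommand{\av}[1]{\big\langle #1\big\rangle}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title{The enhanced Sanov theorem for mean-field rough differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a large deviation principle for the $k$-layer enhanced empirical measure of particles that interact through both their drift and their uniformly elliptic diffusivity. The noise is fractional Brownian motion of any Hurst index $H\in(1/4,1/2]$. The principle holds in the $r$-Wasserstein topology for $r<1+2H$ and can fail at $r=1+2H$. Without ellipticity the upper bound and enhanced propagation of chaos remain true, but the full principle does not. We construct a system with bounded smooth coefficients, interacting only through its drift, which satisfies no large deviation principle at scale $n$.
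\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Large deviations for rough particle systems}

The enhanced Sanov theorem of Deuschel, Friz, Maurelli and Slowik \cite{DFMS} is a large deviation principle (LDP) for $n$ interacting diffusions together with the iterated integrals between different particles. Its setting is additive Brownian noise, where Girsanov's theorem removes the interaction. Here we allow the noise to be (i) fractional, (ii) multiplicative, and (iii) modulated by the empirical measure. Because of (iii), the particle system is in general singular with respect to any system of independent particles.

Let $W^1,W^2,\dots$ be independent $e$-dimensional fractional Brownian motions on $[0,1]$ with Hurst index $H\in(1/4,1/2]$. This is the whole range in which an enhancement is both needed and canonically defined \cite{CQ}. Let $\xi^1,\xi^2,\dots$ be i.i.d.\ with law $\lambda$ on $\R^d$ and independent of the noise. We study the geometric rough differential equation
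\begin{equation}\label{eq:system}
\begin{gathered}
\md X^i_t=b(X^i_t,\mu^n_t)\,\md t+\sigma(X^i_t,m^n_t)\,\md\bW^i_t,\qquad X^i_0=\xi^i,\qquad 1\le i\le n,\\
\mu^n_t=\frac1n\sum_{j=1}^n\delta_{X^j_t},\qquad m^n_t=\int\phi\,\md\mu^n_t .
\end{gathered}
\end{equation}
For $H=1/2$ it is a Stratonovich equation. Write $\dbl$ for the bounded Lipschitz distance. Assumption (A) below is always in force, and (E) only where stated.
\begin{itemize}
\item[(A)] $b$ is bounded and Lipschitz on $\R^d\times(\cP(\R^d),\dbl)$. For some separable Hilbert space $\cK$, we have $\phi\in C_b^\infty(\R^d;\cK)$ and $\sigma\in C_b^\infty(\R^d\times\cK;\R^{d\times e})$.
\item[(E)] There is $c>0$ with $\sigma\sigma^{T}(x,\int\phi\,\md\nu)\ge c\,\mathrm{Id}$ for all $x\in\R^d$ and $\nu\in\cP(\R^d)$.
\end{itemize}
Since $m^n$ is bounded, only the values of $\sigma$ over a ball of $\cK$ matter. So (A) covers smooth functions of finitely many smooth bounded statistics. Using Fourier modes as statistics, it also covers diffusivities $\int\varsigma(x,y)\,\nu(\md y)$ with $\varsigma$ smooth and periodic, or a Schwartz function of $x-y$, and smooth functions of these.

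For $\bi=(i_1,\dots,i_k)$ let $\bX^{\bi}$ be the joint lift of $(X^{i_1},\dots,X^{i_k})$. The $k$-layer enhanced empirical measure is
\[
\bL_n=\frac1{n^k}\sum_{\bi\in\{1,\dots,n\}^k}\delta_{\bX^{\bi}} .
\]
For $\gamma\in(1/4,H)$ it is a probability measure on $\mathcal C^{0,\gamma}_g([0,1];\R^{kd})$, the Polish space of geometric $\gamma$-H\"older rough paths with a starting point, which we equip with the homogeneous metric.

To define the rate function, let $\cD_L$ be the partition of $[0,1]$ into intervals of length $L\in\{1,\frac12,\frac14,\dots\}$. Write $h_I=h_t-h_s$ for $I=[s,t]$, and for continuous $h$ put
\[
[h]_\theta^2=\sup_L\,L^{-2\theta}\sum_{I\in\cD_L}|h_I|^2 .
\]
Call a law $Q$ on $C([0,1];\R^d)$, with marginals $Q_t$, \emph{admissible} if $m^Q_t=\int\phi\,\md Q_t$ satisfies $[m^Q]_{1/4}<\infty$. Then $m^Q$ can be paired with $\bW$ by Young integration, so the frozen equation
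\begin{equation}\label{eq:frozen}
\md Y_t=b(Y_t,Q_t)\,\md t+\sigma(Y_t,m^Q_t)\,\md\bW_t,\qquad Y_0=\xi,
\end{equation}
is a standard rough differential equation. Let $\Phi(Q)$ be the law of $Y$. Let $\Gamma^Q$ be the map that sends $k$ initial points and a rough path over $\R^{ke}$ to the joint lift of the $k$ corresponding solutions.

Let $P$ be the law of $(\xi^1,W^1)$. For $R\ll P$, let $F^k(R)$ be the law of the initial points and the joint lift of $k$ independent samples from $R$. With $\Ent$ denoting relative entropy and $Q$ the law of the first path under $\mu$, set
\begin{equation}\label{eq:J}
\bJ(\mu)=\inf\big\{\Ent(R\,|\,P):\ R\ll P,\ \mu=F^k(R)\circ(\Gamma^Q)^{-1}\big\}
\end{equation}
if $Q$ is admissible, and $\bJ(\mu)=\infty$ otherwise.

\begin{theorem}\label{thm:main}
Let $H\in(1/4,1/2]$, $\gamma\in(1/4,H)$ and $k\ge1$. Let $\cX$ be either
\begin{itemize}
\item $\cP(\mathcal C^{0,\gamma}_g([0,1];\R^{kd}))$ with the weak topology, $\lambda$ being arbitrary, or
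\item $\cP_r(\mathcal C^{0,\gamma}_g([0,1];\R^{kd}))$ with the $r$-Wasserstein metric, where $1\le r<1+2H$ and $\int e^{c|x|^r}\md\lambda<\infty$ for all $c$.
\end{itemize}
Then the laws of $\bL_n$ are exponentially tight on $\cX$, and $\limsup_n\frac1n\log\PP[\bL_n\in F]\le-\inf_F\bJ$ for every closed set $F$.

If \textup{(E)} holds, they satisfy the LDP on $\cX$ with scale $n$ and good rate function $\bJ$. In particular, $\frac1n\sum_i\delta_{X^i}$ then satisfies the LDP with rate $\Ent(Q\,|\,\Phi(Q))$ for admissible $Q$, and $\infty$ otherwise.
\end{theorem}

For $H=1/2$ and $\sigma=\mathrm{Id}$, the lift of the frozen solutions is almost surely their Stratonovich lift, and $\bJ$ is the rate function of \cite{DFMS}.

One would like to remove (E), since rough path arguments usually do not need ellipticity. This is impossible, even for Brownian noise and a diffusivity that does not depend on the measure. The range of $r$ cannot be enlarged either.

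\begin{theorem}\label{thm:sharp}
Let $H\in(1/4,1/2]$.
\begin{itemize}
\item[(i)] There are $b\in C_b^\infty(\R^4\times\R^4;\R^4)$, $\sigma\in C_b^\infty(\R^4;\R^4)$ and a compactly supported $\lambda$ such that, for the system
\begin{equation}\label{eq:CL}
\md X^i_t=\frac1n\sum_{j=1}^nb(X^i_t,X^j_t)\,\md t+\sigma(X^i_t)\,\md\bW^i_t
\end{equation}
with scalar noises, $\mu^n_1$ satisfies no LDP with scale $n$ in the weak topology, whatever the rate function.
\item[(ii)] There is a system satisfying \textup{(A)} and \textup{(E)}, with $\lambda=\delta_0$, for which $\bL_n$ satisfies no LDP with scale $n$ and good rate function in the $(1+2H)$-Wasserstein metric.
\end{itemize}
\end{theorem}

The upper bound is enough for propagation of chaos, which therefore holds without (E).

\begin{theorem}[Enhanced propagation of chaos]\label{thm:poc}
Let $H\in(1/4,1/2]$. The map $\Phi$ has exactly one admissible fixed point $\bar Q$. Put $\bar\mu=F^k(P)\circ(\Gamma^{\bar Q})^{-1}$. For every neighbourhood $U$ of $\bar\mu$ in $\cX$, the probability $\PP[\bL_n\notin U]$ decays exponentially in $n$. Moreover, the law of $\bX^{(1,\dots,k)}$ converges weakly to $\bar\mu$ on $\mathcal C^{0,\gamma}_g([0,1];\R^{kd})$.
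\end{theorem}

Section~\ref{sec:not} fixes notation. Section~\ref{sec:apriori} proves a deterministic bound for \eqref{eq:system}, uniform in $n$, which uses only a first moment of the accumulated local variation of the noise. Section~\ref{sec:freeze} shows that, outside events of arbitrarily large exponential cost, the rough signal $m^n$ can be replaced by a signal of Young regularity. Section~\ref{sec:ldp} proves Theorem~\ref{thm:main}; the lower bound comes from steering the particles by a feedback of negligible cost. Theorems~\ref{thm:poc} and~\ref{thm:sharp} are proved in Sections~\ref{sec:poc} and~\ref{sec:counter}. Four technical lemmas are proved in the appendix.

\subsection{Relation to earlier work}

Cass and Lyons \cite{CL} proved propagation of chaos for systems of the form \eqref{eq:CL} with rough drivers. They expected a Sanov theorem of Dawson--G\"artner type to follow; see \cite[Section 1.2]{DFMS}. For fractional Brownian drivers, Theorems~\ref{thm:main} and~\ref{thm:sharp} show that this is true under ellipticity and false in general.

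Bailleul, Catellier and Delarue \cite{BCD1,BCD2} treated interaction in the diffusivity by means of the cross integrals between particles, an idea on which we also rely. They obtained well-posedness and propagation of chaos for rough paths of finite $p$-variation with $p<3$, that is, for $H>1/3$, and listed large deviations as an open problem. Their stability theory uses high moments of the noise, which an entropy bound does not supply. Short-time well-posedness of Gaussian-driven McKean--Vlasov rough equations is studied by Gaussian integration by parts in \cite{GIBP}.

For additive noise, LDPs are known for general drivers \cite{CDFM} and, in the Brownian case, for singular drifts \cite{HHMT}. We do not consider singular drifts, nor the modified Wasserstein topology of \cite{DFMS}.

For multiplicative Brownian noise, the non-enhanced LDP goes back to Dawson and G\"artner \cite{DG}, with nondegenerate $\sigma=\sigma(x)$. Budhiraja, Dupuis and Fischer \cite{BDF} allow $\sigma=\sigma(x,\mu)$, assuming weak uniqueness for the controlled McKean--Vlasov equation. The entropy form of the rate function is discussed in \cite{Fi}. The LDP of \cite{BC} assumes $\sigma=\sigma(\mu)$, and the recent joint large-time lower bound of \cite{DR} assumes elliptic $\sigma=\sigma(x)$. Chaintron \cite{Ch} obtains Wasserstein LDPs for Brownian systems in a framework admitting degenerate and measure-dependent diffusivities. By Theorem~\ref{thm:sharp}(i), results of this kind need some hypothesis beyond boundedness and smoothness of the coefficients. Our lower bound uses no uniqueness statement for a controlled limit equation.

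The truncated variation used below, and its estimation by Borell's inequality, come from Cass, Litterer and Lyons \cite{CLL}. The tail behaviour behind Theorem~\ref{thm:sharp}(ii) was discovered by Boedihardjo and Geng \cite{BG2}; see also \cite{BGW}. The link between tails and Sanov's theorem in Wasserstein metrics is due to Wang, Wang and Wu \cite{WWW}.

\section{Notation and background on rough paths}\label{sec:not}

Given $\gamma$ and $r$ (with $r=1$ in the case of the weak topology), fix exponents such that
\[
\gamma<\al<\beta<H,\qquad r<1+2\al,\qquad \max(3,1/\al)<p<4,\qquad 1-1/p<1/q<3/4 .
\]
The bracket $\langle\cdot\rangle$ denotes the average over all particle indices that occur inside it. A subscript indicates a partial average. Constants $C$ never depend on $n$ or on the auxiliary parameters $\La,N,\tau$ introduced later. Unless stated otherwise, $s$ is the left endpoint of the interval at hand.

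Rough paths $\bz=(z^1,z^2,z^3)$ are geometric and have three levels, and tensor products carry the projective norm. We write $\int_Ix\,\md y=\int_I(x_u-x_s)\otimes\md y_u$ and $|\bz_I|=\max_l|z^l_I|^{1/l}$. Let $\|\bz\|_I$ be the corresponding $p$-variation on $I$, let $\|\bz\|_\al=\sup_I|\bz_I|/|I|^\al$, and let $\varrho$ be the inhomogeneous $p$-variation distance. The $q$-variation of a path $h$ on $I$ is $|h|_{q,I}$. The distance $d_\infty$ between lifted paths is the distance of their starting points plus $\sum_l\sup_t|x^l_{[0,t]}-y^l_{[0,t]}|$.

We use two standard facts, valid in Banach spaces; see \cite{LQ,BG1} and \cite[Chapters 9, 10]{FV}.
\begin{itemize}
\item[(R1)] The Young pairing $(\bz,h)$ satisfies $\|(\bz,h)\|_I\le C(\|\bz\|_I+|h|_{q,I})$, and is Lipschitz for $\varrho$ on bounded sets. The translation $T_h\bz$ is a linear image of it. Its second level differs from $z^2_I$ by at most $C|h|_{q,I}(\|\bz\|_I+|h|_{q,I})$.
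\item[(R2)] Let $\md y=V(y)\,\md\bz$ with $V\in C_b^\infty$, and let $\|\bz\|_I\le M$. Then $\|(\bz,\mathbf y)\|_I\le C\|\bz\|_I$, and
\[
y_I=V(y_s)z^1_I+(DV\,V)(y_s)z^2_I+O(\|\bz\|_I^3),\qquad y^2_I=V(y_s)^{\otimes2}z^2_I+O(\|\bz\|_I^3).
\]
The lifted solution on $I$ is, for $d_\infty$ and $\varrho$, a Lipschitz function of $(y_s,\bz)$. The constants depend only on $M$ and on bounds for finitely many derivatives of $V$.
\end{itemize}
A drift is treated as an additional driver $D=\int b\,\md t$, with $|D|_{1,I}\le C|I|$. A contraction argument for $D$ on short intervals extends well-posedness and stability to bounded drifts that are Lipschitz in space. All joint lifts involving solutions are the limits obtained from bounded variation approximations of the noise. So the identities of ordinary calculus hold for them.

Let $\Gamma^{g,\nu}$ be defined like $\Gamma^Q$, with a path $g$ of finite $q$-variation in place of $m^Q$ and a measurable flow $\nu$ in place of $(Q_t)$. Put $d(\nu,\nu')=\sup_t\dbl(\nu_t,\nu'_t)$. When the variations of $\mathbf w,\mathbf w',g,g'$ are bounded, (R1) and (R2) give
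\begin{equation}\label{eq:stab}
d_\infty\big(\Gamma^{g,\nu}(x,\mathbf w),\Gamma^{g',\nu'}(x',\mathbf w')\big)
\le C\big(|x-x'|+\varrho(\mathbf w,\mathbf w')+|g_0-g_0'|+|g-g'|_{q,[0,1]}+d(\nu,\nu')\big).
\end{equation}

\begin{lemma}\label{lem:besov}
If $\frac12\le\frac1{q'}<\frac12+\theta\le1$, then $\sum_{J\in\cD_L}|h|_{q',J}^2\le CL^{2\theta}[h]_\theta^2$. In particular $|h|_{q',I}\le C|I|^\theta[h]_\theta$ for every interval $I$.
\end{lemma}

By interpolation with some $q'\in(4/3,q)$, it follows that on a set $\{[g]_{1/4}\le K\}$ the $q$-variation distance is bounded by a constant times a positive power of the uniform distance.

Our main measure of size is the \emph{truncated variation}
\[
\om[\bz](I)=\sup\sum_J1\wedge|\bz_J|^p ,
\]
where the supremum is over partitions of $I$. We write $\om[x,y]$ for the truncated variation of the joint lift of $x$ and $y$. The function $\om[\bz]$ is superadditive, and $1\wedge\|\bz\|_I^p\le\om[\bz](I)\le\|\bz\|_I^p$. Cutting whenever the $p$-variation reaches $1$ therefore shows that
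\begin{equation}\label{eq:cut}
I\text{ splits into at most }1+\om[\bz](I)\text{ intervals }J\text{ with }\|\bz\|_J\le1 .
\end{equation}
In particular $\|\bz\|_I\le C(1+\om[\bz](I))$. A linear map of norm at most $\La\ge1$ multiplies $\om$ by at most $\La^p$. If $z$ consists of a fixed number of blocks, then $\om[\bz]$ is comparable to the sum of $\om$ over all triples of blocks, because there are only three levels. Finally, (R1) and $1\wedge x^p\le x^{a}$ give
\begin{equation}\label{eq:transl}
\om[T_h\bz](I)\le C\big(\|\bz\|_I^p+|h|_{q',I}^{a}\big)\qquad\text{for }q'\le q,\quad q'\le a\le p .
\end{equation}

Call a centred continuous Gaussian process on $[0,1]$, started at $0$, \emph{regular with constant $C_0$} if its components are independent, have stationary increments, and have variance functions $v$ with $v(t)+t|v'(t)|+t^2|v''(t)|\le C_0t^{2\beta}$ on $(0,1]$. The process $W^1$ is regular. Lifts of such processes are always the limits of their dyadic piecewise linear approximations.

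\begin{lemma}\label{lem:borell}
Let $G^1,\dots,G^n$ be independent copies of a regular process, and let $A>0$. There is $M$, depending on the process only through $C_0$ and its dimension, with the following property. Let $\mathcal T_n$ be Borel sets with $\PP[(G^i)_{i\le n}\in\mathcal T_n]\to1$. For large $n$, outside an event of probability at most $e^{-An}$, one can write $G^i=B^i+h^i$, where $(B^i)_{i\le n}\in\mathcal T_n$, the joint lifts satisfy $\mathbf G=T_h\bB$, and
\begin{equation}\label{eq:good}
\av{\|\bB^{(j_1,j_2,j_3)}\|_\al^8}+\av{[h^j]_\al^2}\le M .
\end{equation}
\end{lemma}

The bound on triples in \eqref{eq:good} implies the same bound, up to a constant, for tuples of any fixed length.

\begin{lemma}\label{lem:split}
For $N\ge1$ put $\La=N^{H-\beta}$. On an extended probability space, $W^1=W^{<}+W^{>}$, where $W^<$ has $C^1$ paths and $(W^<,\La W^>)$ is regular with a constant independent of $N$.
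\end{lemma}

We also need the enhanced Sanov theorem for the noise, in the weak topology only. Eichelsbacher and Schmock \cite{ES} proved that the empirical measure of the $k$-tuples of distinct samples from $P$ satisfies the LDP in the topology generated by bounded measurable functions. The good rate function equals $\Ent(R\,|\,P)$ at $R^{\otimes k}$ and is infinite elsewhere. Tuples with a repeated index have total mass $O(1/n)$, and the lift is measurable. The contraction principle thus gives the following.

\begin{prop}\label{prop:noise}
The measures $\mathbf N_n=\av{\delta_{(\xi^{\bi},\bW^{\bi})}}$ satisfy the LDP in the weak topology associated with $\varrho$. The good rate function $\mathbf I$ equals $\Ent(R\,|\,P)$ at $F^k(R)$ and is infinite elsewhere.
\end{prop}

\section{An a priori bound for the mean field}\label{sec:apriori}

In this section and the next we write $m=m^n$ and $Y^j=\phi(X^j)$, so that $m=\langle Y^j\rangle$. We estimate the joint lift of $m$ with an arbitrary auxiliary path $z$. Later we shall make several different choices of $z$.

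\subsection{The deterministic estimate}

\begin{prop}\label{prop:apriori}
Let $(z,w^1,\dots,w^n)$ be a finite-dimensional geometric rough path, and solve \eqref{eq:system} with $w$ in place of $W$. Then, for every interval $I$,
\[
\om[z,m](I)\le C\Big(|I|+\av{\om[z,w^{\bj}](I)}\Big),
\]
where $\bj$ runs over triples of indices. The constant depends only on $p$, the coefficients and the dimension of $z$.
\end{prop}

The proof is an absorption argument based on the following inequality.

\begin{lemma}\label{lem:absorb}
For all sufficiently large $\La$, with $\Om_{\bj}(I)=\om[z,\La w^{\bj},m](I)+\La|I|$,
\[
\om[z,m](I)\le C\,\om[z](I)+C\La^{-1}\av{\Om_{\bj}(I)} .
\]
\end{lemma}

\begin{proof}
Let $D^j$ be the integrated drift of particle $j$. Then
\[
\md X^j=\La^{-1}\big(\sigma(X^j,m)\,\md(\La w^j)+\md(\La D^j)\big),\qquad
\md(\La Y^j)=D\phi(X^j)\big(\sigma(X^j,m)\,\md(\La w^j)+\md(\La D^j)\big).
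\]
So $(z,m,X^{\bj},\La Y^{\bj})$ solves an equation driven by $(z,\La w^{\bj},m,\La D^{\bj})$, with vector fields bounded in $C_b^\infty$ uniformly in $\La\ge1$.

Fix $J=[s,t]$ with $\|\bz\|_J\le1$. Let $v$ be a word of length $l\le3$ in the letters $z,Y^{j_1},Y^{j_2},Y^{j_3}$ that contains at least one $Y$-letter, and let $v_J$ be its iterated integral. We claim that
\begin{equation}\label{eq:word}
|v_J|\le C\La^{-1}\big(\Om_{\bj}(J)^{l/p}+\Om_{\bj}(J)\big).
\end{equation}
If $\Om_{\bj}(J)<1$, this follows from (R1) and (R2). Otherwise use \eqref{eq:cut} to split $J$ into at most $C\Om_{\bj}(J)$ pieces, of length at most $1/\La$, on which $(z,\La w^{\bj},m)$ has $p$-variation at most $1$. On each piece, every word containing a $Y$-letter is bounded by $C/\La$.

Suppose that $v=uyu'$, where $y$ is a $Y$-letter and each of $u,u'$ is either a single letter or a possibly empty word in $z$ alone. Sorting by the piece $[a,a']$ that contains the time variable of $y$, Chen's relation gives
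\[
v_J=\sum_{[a,a']}\ \sum_{u=u_1u_2,\ u'=u_1'u_2'}(u_1)_{[s,a]}\otimes(u_2yu_1')_{[a,a']}\otimes(u_2')_{[a',t]} .
\]
The outer factors are bounded, because $\phi$ is bounded and $\|\bz\|_J\le1$. This proves \eqref{eq:word} for such $v$. The only remaining words have the form $yzy'$. Up to permutations of tensor factors, the shuffle identity reads
\[
(yzy')_J=y_J\otimes(zy')_J-(zyy')_J-(zy'y)_J .
\]
Since $|y_J|\le C$, the claim follows.

An iterated integral of $(z,m)$ is obtained by replacing the successive occurrences of $m$ by $Y^{j_1},Y^{j_2},\dots$ and averaging over $\bj$. Put $\bar\Om=\langle\Om_{\bj}\rangle$. By \eqref{eq:word} and Jensen's inequality, a word of length $l$ containing $m$ has norm $x\le\ve(\bar\Om(J)^{l/p}+\bar\Om(J))$, where $\ve=C/\La\le1/2$. Considering separately $\bar\Om(J)\le1$ and $\bar\Om(J)>1$, we get $1\wedge x^{p/l}\le2\ve\bar\Om(J)$. Hence
\[
1\wedge|(\bz,\mathbf m)_J|^p\le C\om[z](J)+C\La^{-1}\bar\Om(J).
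\]
This also holds when $\|\bz\|_J>1$, since then $\om[z](J)\ge1$. Sum over a partition of $I$ and use superadditivity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:apriori}]
Put $U=\langle\om[z,\La w^i,\La w^{i'},m](I)\rangle$ and $V=\langle\om[z,w^{\bj}](I)\rangle$; both are finite. Apply Lemma~\ref{lem:absorb} to $(z,\La w^i,\La w^{i'})$ in place of $z$, and average over $i,i'$. The right-hand side involves the truncated variation of seven blocks, which we bound by the sum over triples of blocks. After averaging, a triple containing $m$ contributes at most $U$, and any other triple at most $\La^pV$. Thus
\[
U\le C\La^pV+C\La^{-1}U+C|I| .
\]
Fix $\La$ with $C\La^{-1}\le1/2$, and note that $\om[z,m](I)\le U$.
\end{proof}

\subsection{Exponential tightness}

\begin{lemma}\label{lem:tight}
If $\bW=T_h\bB$ and \eqref{eq:good} holds, then $\langle\|\bX^{\bi}\|_\al^{r'}\rangle\le C(M,r')$ for every $r'<1+2\al$. Consequently the laws of $\bL_n$ are exponentially tight on $\cX$.
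\end{lemma}

\begin{proof}
We may assume $r'\ge3/2$. Then $q'=2/r'$ satisfies $q'\le q$ and $1/q'<1/2+\al$. Fix $I$ and put $\ell=|I|^{-\al}$. As in Lemma~\ref{lem:absorb}, $\ell X^{\bi}$ is a component of the solution of an equation driven by $(\ell W^{\bi},m,\ell D^{\bi})$, with uniformly bounded vector fields. Also $\ell|I|\le1$. We apply in turn \eqref{eq:cut} and (R2), then Proposition~\ref{prop:apriori} with $z=\ell W^{\bi}$, and then \eqref{eq:transl} and Lemma~\ref{lem:besov}:
\[
\ell|\bX^{\bi}_I|\le C\big(1+\om[\ell W^{\bi},m](I)\big)
\le C\av{1+\om[\ell W^{\bi\bj}](I)}_{\bj}
\le C\av{1+\|\bB^{\bi\bj}\|_\al^p+[h^{\bi\bj}]_\al^{q'}}_{\bj} .
\]
Take the supremum over $I$, raise to the power $r'$ and average. Since $pr'\le8$ and $q'r'=2$, the first assertion follows.

There is a continuous $U\ge0$ on $\R^d$, tending to infinity, with $\int e^U\md\lambda<\infty$. In the Wasserstein case it can be chosen with $U(x)/|x|^r\to\infty$. Take $r'\in(r,1+2\al)$ and $A>0$. By Lemma~\ref{lem:borell} and Markov's inequality, outside an event of probability $2e^{-An}$, the $\bL_n$-integral of $\sum_{a\le k}U(x^a_0)+\|\mathbf x\|_\al^{r'}$ is bounded by a constant. As $\al>\gamma$ and $r'>r$, such a bound defines a relatively compact subset of $\cX$.
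\end{proof}

\section{Freezing the mean field}\label{sec:freeze}

For fixed $n$, the path $m$ is in general as rough as the noise. The purpose of this section is to replace it by a path of Young regularity.

\begin{prop}\label{prop:freeze}
For every $A>0$ there is $K$ with the following property. Let $\ve>0$. For large $n$, outside a Borel set of values of $(\xi^i,W^i)_{i\le n}$ of probability at most $e^{-An}$, there is a path $g$ with $[g]_{1/4}\le K$ and $\|g-m\|_\infty\le\ve$ such that
\[
d_\infty\big(\bX^{\bi},\Gamma^{g,\mu^n}(\xi^{\bi},\bW^{\bi})\big)\le\ve
\]
for all but a fraction $\ve$ of the $k$-tuples $\bi$.
\end{prop}

\subsection{Regularization by averaging}

Consider a random rough path $B=(B',B'')$ over $\R^e\times\R^e$, on a probability space with expectation $\sE$. Call it \emph{balanced down to scale $\tau$}, with constant $C_1$, if the following holds. For all dyadic $\tau\le l\le L$, all $J\in\cD_L$ with left endpoint $u$, and all real $a_I$ indexed by the intervals $I\in\cD_l$ contained in $J$,
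\begin{equation}\label{eq:bessel}
\sE\Big|\sum a_IB_I\Big|^2\le C_1l^{2H}\sum a_I^2,\qquad
\sE\Big|\sum a_I\Big(B_{[u,s]}\otimes B_I+\int_IB\,\md B\Big)\Big|^2\le C_1(lL)^{2H}\sum a_I^2 .
\end{equation}

\begin{lemma}\label{lem:bessel}
There is $C_1$ such that $(W^1,W^2)$ is balanced down to every scale, and such that, for each fixed $\tau$, the empirical law $\langle\delta_{\bW^{(i,j)}}\rangle$ is balanced down to scale $\tau$ with probability tending to $1$.
\end{lemma}

We fix this $C_1$. The next lemma is a dyadic telescoping argument of the kind used in sewing lemmas.

\begin{lemma}\label{lem:tele}
Let $B$ be balanced down to scale $\tau$, and let $\mathcal G$ be a $\sigma$-field for which $B'$ is measurable. Let $f$ and $f'$ be square integrable processes with values in $L(\R^e,\cK)$ and $L(\R^{2e},L(\R^e,\cK))$. For $J$ with left endpoint $u$, put $\rho(J)=\sE[f_J-f'_uB_J\mid\mathcal G]$. Suppose that, for all dyadic $L$,
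\[
\sE\big[|f_0|^2+|f'_0|^2\big]+\sum_{J\in\cD_L}\sE\big[|\rho(J)|^2+L^{2H}|f'_J|^2\big]\le C .
\]
Then, for all dyadic $l\ge\tau$,
\[
\sum_{I\in\cD_l}\Big|\sE\Big[f_sB'_I+f'_s\int_IB\,\md B'\Big]\Big|^2\le C'l^{2\al}.
\]
\end{lemma}

\begin{proof}
If real random variables $\zeta_I$ satisfy $\sE|\sum a_I\zeta_I|^2\le c\sum a_I^2$ for all $a$, then by duality $\sum|\sE[Z\zeta_I]|^2\le c\,\sE|Z|^2$ for every $\cK$-valued $Z$. We use \eqref{eq:bessel} in this form.

For $u\le s$ put $\Xi_u(I)=f_uB'_I+f'_u\big(B_{[u,s]}\otimes B'_I+\int_IB\,\md B'\big)$. We must bound the norm of $\sE\,\Xi_s(I)$ in $\ell^2(\cD_l)$. Let $u_L$ be the left endpoint of the interval $J\in\cD_L$ containing $I$, so that $u_l=s$ and $u_1=0$. Either $u_{2L}=u_L$, or $J^-=[u_{2L},u_L]$ is the left sibling of $J$ and
\[
\Xi_{u_L}(I)-\Xi_{u_{2L}}(I)=\big(f_{J^-}-f'_{u_{2L}}B_{J^-}\big)B'_I+f'_{J^-}\Big(B_{[u_L,s]}\otimes B'_I+\int_IB\,\md B'\Big).
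\]
Under the expectation, the first bracket may be replaced by $\rho(J^-)$. Sum the squared expectations over $I\subset J$ using \eqref{eq:bessel}, and then over $J$. Each scale $L$ contributes at most $Cl^H$ to the $\ell^2$ norm, and so does $\sE\,\Xi_0(I)$. There are $O(\log(2/l))$ scales, and $\al<H$.
\end{proof}

\begin{lemma}\label{lem:reg}
Suppose that $\bW=T_h\bB$, that \eqref{eq:good} holds, and that $\langle\delta_{\bB^{(i,j)}}\rangle$ is balanced down to scale $\tau$. Then the piecewise linear interpolation $g$ of $m$ along $\cD_\tau$ satisfies $[g]_{1/4}\le K$ and $\|g-m\|_\infty\le K\tau^\al$. Here $K$ depends on $M$ but not on $\tau$ or $n$.
\end{lemma}

\begin{proof}
The second bound follows from Lemma~\ref{lem:tight}. For the first, put $\varsigma(I)=\langle|h^j|_{q,I}^2\rangle$ and, with $\mathbf l$ running over triples,
\[
\Om_{ij}(I)=|I|\av{1+\|\bB^{ij\mathbf l}\|_\al^p}_{\mathbf l}+|h^i|_{q,I}^2+|h^j|_{q,I}^2+\varsigma(I),\qquad
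\Om_i=\langle\Om_{ij}\rangle_j,\qquad\bar\Om=\langle\Om_i\rangle .
\]
By Proposition~\ref{prop:apriori} and \eqref{eq:transl}, $\om[W^i,W^j,m]\le C\Om_{ij}$ and $\om[W^i,m]\le C\Om_i$. By Lemma~\ref{lem:besov},
\begin{equation}\label{eq:Omega}
\bar\Om(I)\le C\big(|I|+\varsigma(I)\big),\qquad\sum_{I\in\cD_l}\varsigma(I)\le Cl^{2\al}.
\end{equation}

Let $F(x,m)=D\phi(x)\sigma(x,m)$. Let $f^i,a^i,c^i$ be the values of $F$, $\partial_xF\,\sigma$ and $\partial_mF$ along $(X^i,m)$. We have
\begin{align*}
Y^i_I&=f^i_sW^i_I+a^i_s\int_IW^i\,\md W^i+c^i_s\int_Im\,\md W^i+O\big(\Om_i(I)^{3/p}+\Om_i(I)\big),\\
\int_IY^j\,\md W^i&=f^j_s\int_IW^j\,\md W^i+O\big(\Om_{ij}(I)^{3/p}+\Om_{ij}(I)\big).
\end{align*}
Indeed, when the relevant $\Om$ is below a small constant, these are the expansions in (R2); all terms involving the drift are $O(|I|)$. Otherwise every term is separately $O(\Om)$. For the first two levels of $W$ this follows from (R1). For the integrals of the bounded paths $m$ and $Y^j$ it follows from \eqref{eq:cut} and Chen's relation.

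Insert the average over $j$ of the second expansion into the first, and average over $i$. Then replace $W$ by $B$, which by (R1) and Cauchy--Schwarz costs $O(\varsigma(I)^{1/2})$. With $f'^{ij}(x,y)=a^ix+c^if^jy$ we obtain
\begin{equation}\label{eq:mexp}
m_I=\Big\langle f^i_sB^i_I+f'^{ij}_s\int_I(B^i,B^j)\,\md B^i\Big\rangle+O\big(\bar\Om(I)^{3/p}+\varsigma(I)^{1/2}\big).
\end{equation}
By \eqref{eq:Omega}, the squares of the errors sum over $\cD_l$ to at most $C(l^{6/p-1}+l^{2\al})\le Cl^{1/2}$.

To the main term we apply Lemma~\ref{lem:tele}, on the set of pairs $(i,j)$, with $\mathcal G$ generated by $i$. For $J$ with left endpoint $u$,
\[
|f^i_J-a^i_uB^i_J-c^i_um_J|+|Y^i_J-f^i_uB^i_J|\le C\Om_i(J)^{1/2},\qquad|f'^{ij}_J|\le C\Om_{ij}(J)^{1/p}.
\]
For small $\Om$ this follows from (R2), since $2/p>1/2$ and $|h^i_J|\le\Om_i(J)^{1/2}$. Otherwise it follows from boundedness of the coefficients and $|B^i_J|\le\Om_i(J)^{1/p}$. As $m_J=\langle Y^j_J\rangle$, we get $\langle|\rho(J)|^2\rangle\le C\bar\Om(J)$, which is summable over $\cD_L$ uniformly in $L$. By H\"older's inequality,
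\[
L^{2H}\sum_{J\in\cD_L}\av{|f'^{ij}_J|^2}\le CL^{2H+2/p-1}\le C .
\]
So Lemma~\ref{lem:tele} applies, and \eqref{eq:mexp} gives $\sum_{I\in\cD_l}|m_I|^2\le K^2l^{1/2}$ for $l\ge\tau$. For $l<\tau$,
\[
\sum_{I\in\cD_l}|g_I|^2=\frac l\tau\sum_{J\in\cD_\tau}|m_J|^2\le K^2l^{1/2}.\qedhere
\]
\end{proof}

\subsection{Replacing the mean field by its interpolation}

Uniform closeness of $g$ and $m$ does not by itself control the iterated integrals between $m$ and the noise. For this we apply Proposition~\ref{prop:apriori} to the amplified high frequencies of the noise.

\begin{proof}[Proof of Proposition~\ref{prop:freeze}]
We discard three events, each of probability at most $e^{-(A+1)n}$. The first comes from Lemma~\ref{lem:borell} for $W$, with $\mathcal T_n$ the set of configurations whose empirical pair law is balanced down to a scale $\tau$, to be chosen last. By Lemmas~\ref{lem:bessel} and~\ref{lem:reg}, we obtain $g$ and a constant $K$ that depends only on $A$.

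Split each $W^i$ as in Lemma~\ref{lem:split} and put $G^i=(W^{i,<},\La W^{i,>})$. The second event comes from Lemma~\ref{lem:borell} for $G$. Outside it, Proposition~\ref{prop:apriori} with $z=G^{\bi}$ and \eqref{eq:transl} give $\langle\om[G^{\bi},m]([0,1])\rangle\le C$, uniformly in $N$. Hence, for all but a fraction $\ve/2$ of the $\bi$, the rough paths $(G^{\bi},m)$ and $(G^{\bi},g)$ have $p$-variation at most $C/\ve$.

The paths $W^{\bi}$ and $W^{\bi,<}$ are images of $G^{\bi}$ under linear maps that differ by $1/\La$. So replacing $W^{\bi}$ by $W^{\bi,<}$ changes each of $\bX^{\bi}$ and $\Gamma^{g,\mu^n}(\xi^{\bi},\bW^{\bi})$ by at most $C(\ve)/\La$ in $d_\infty$, where $m$, $g$ and $\mu^n$ are kept fixed. Choose $N$ so that this is at most $\ve/3$.

Since $W^{i,<}$ is $C^1$, the two modified equations are the ordinary differential equations
\[
\dot y=b(y,\mu^n_t)+\sigma(y,m_t)\dot W^{i,<}_t,\qquad\dot y=b(y,\mu^n_t)+\sigma(y,g_t)\dot W^{i,<}_t ,
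\]
as one sees by passing to the limit along piecewise linear approximations of $G$. By a binomial estimate there is $R_0$ such that, outside a third event, $|W^{\bi,<}|_{1,[0,1]}\le R_0$ for all but a fraction $\ve/2$ of the $\bi$. For these tuples, Gronwall's lemma bounds the $d_\infty$-distance of the two lifted solutions by $C(R_0)K\tau^\al$. Choose $\tau$ so that this and $K\tau^\al$ are at most $\ve/3$.

The path $g$ is the interpolation of $m$ on a deterministic grid, so the conclusion is a Borel property of $(\xi^i,W^i)_{i\le n}$ alone.
\end{proof}

\section{Large deviations for the particle system}\label{sec:ldp}

We first work in the weak topology associated with $d_\infty$, metrized by $\dbl$. Define the lower semicontinuous function
\[
\bJ^*(\mu)=-\inf_{\ve>0}\limsup_{n\to\infty}\frac1n\log\PP\big[\dbl(\bL_n,\mu)<\ve\big].
\]

\subsection{The upper bound}

\begin{lemma}\label{lem:upper}
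We have $\bJ\le\bJ^*$.
\end{lemma}

\begin{proof}
Let $a=\bJ^*(\mu)<\infty$, and take $K$ from Proposition~\ref{prop:freeze} with $A=a+1$. Fix $\ve\in(0,1)$. Comparing exponential rates and using Proposition~\ref{prop:noise}, we find $n$ and an outcome for which three things hold: $\dbl(\bL_n,\mu)<\ve$, the conclusion of Proposition~\ref{prop:freeze} is valid, and $\mathbf N_n$ is within $\ve$ of the compact set $\{\mathbf I\le a+\ve\}$.

Let $\ve\to0$ along a sequence for which these measures $\mathbf N_n$ converge. Their limit is $F^k(R)$ for some $R$ with $\Ent(R\,|\,P)\le a$. Since $\bL_n\to\mu$, we have $\mu^n_t\to Q_t$ and $m^n_t\to m^Q_t$ uniformly in $t$. Hence the paths $g$ converge uniformly to $m^Q$. So $[m^Q]_{1/4}\le K$, and the convergence also holds in $q$-variation. By \eqref{eq:stab}, $\Gamma^{g,\mu^n}\to\Gamma^Q$ uniformly on bounded sets. Therefore $\mu=F^k(R)\circ(\Gamma^Q)^{-1}$.
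\end{proof}

\subsection{The lower bound}

\begin{prop}\label{prop:lower}
Assume \textup{(E)}. For every $\mu$ and every neighbourhood $U$ of $\mu$,
\[
\liminf_{n\to\infty}\frac1n\log\PP[\bL_n\in U]\ge-\bJ(\mu).
\]
\end{prop}

We shall make the interacting particles follow independent solutions of the frozen equation. The next lemma bounds the price of doing so.

\begin{lemma}\label{lem:shift}
Let $u=(u^i)_{i\le n}$ be adapted and absolutely continuous, with $u_0=0$ and $\langle\int_0^1|\dot u^i|^2\md t\rangle\le C\kappa$ almost surely, where $\kappa<1$. Then, for every Borel set $\mathcal A$,
\[
\PP[(\xi,W+u)\in\mathcal A]\le e^{C'n\sqrt\kappa}\,\PP[(\xi,W)\in\mathcal A]^{1-\sqrt\kappa}.
\]
\end{lemma}

\begin{proof}
Write $W$ as the Volterra transform of a Brownian motion with the same filtration. By \cite{NO}, the shift $u$ corresponds to the adapted Brownian drift $c_Ht^{H-1/2}I^{1/2-H}(t^{1/2-H}\dot u)$, where $I^{a}$ is the Riemann--Liouville integral. Its modulus is at most $c_HI^{1/2-H}|\dot u|$, so its squared $L^2$ norm is at most $C\kappa n$. By Girsanov's theorem, $(\xi,W+u)$ has the law of $(\xi,W)$ under a measure $\tilde\PP$ with $\tilde\EE[(\md\PP/\md\tilde\PP)^{1/\theta}]^\theta\le e^{C\kappa n/\theta}$ for $\theta\in(0,1)$. Apply H\"older's inequality with $\theta=\sqrt\kappa$.
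\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $Q$ be admissible and $\mu=F^k(R)\circ(\Gamma^Q)^{-1}$ as in \eqref{eq:J}, with $a=\Ent(R\,|\,P)<\infty$. Put $A=2a+2$, and take $M$ and $K$ from Lemma~\ref{lem:borell} and Proposition~\ref{prop:freeze}. Constants may now depend on $M$, $K$ and $[m^Q]_{1/4}$. Let $\tau$ be a small dyadic number, and put
\[
\ve=\tau^5,\qquad\kappa=\tau^{\al-1/4}.
\]
Let $\bar\bX^{\bi}=\Gamma^Q(\xi^{\bi},\bW^{\bi})$. Let $E_n$ be the event that $\dbl(\langle\delta_{\bar\bX^{\bi}}\rangle,\mu)<\ve$ and that the exceptional event of Lemma~\ref{lem:borell} does not occur. On $E_n$ we have $\bW=T_h\bB$ with \eqref{eq:good}, so $\langle\|\bW^i\|_J^2\rangle\le C|J|^{2\al}$ for all $J$. By Proposition~\ref{prop:noise},
\begin{equation}\label{eq:En}
\liminf_n\tfrac1n\log\PP[E_n]\ge-a .
\end{equation}

\textsc{First step}: a partition for each particle. Fix an outcome in $E_n$, and let $c\in(0,1)$ be a constant chosen in the third step. Call a dyadic interval $J$ \emph{bad} for $i$ if $\|\bW^i\|_{3J}>c$, where $3J$ is the concentric interval of triple length, intersected with $[0,1]$. By (R1),
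\[
\|\bW^i\|_{3J}\le C\big(\|\bB^i\|_\al|J|^\al+|h^i|_{q,3J}\big).
\]
\emph{Discard} particle $i$ if $\|\bB^i\|_\al>c'\tau^{-\al}$ or $[h^i]_\al>c'\tau^{-2\al}$, where $c'$ is a small multiple of $c$. By \eqref{eq:good}, the discarded fraction is at most $C\tau^{4\al}\le C\tau$.

For any other particle, no interval of length $\tau^2$ is bad, and a bad interval of length at most $\tau$ has $|h^i|_{q,3J}\ge c/C$. Starting from $\cD_\tau$, bisect bad intervals until none is left, and call the resulting partition $\pi^i$. Its intervals have lengths in $[\tau^2,\tau]$. By Lemma~\ref{lem:besov},
\begin{equation}\label{eq:count}
\av{\#\{J\in\pi^i:|J|=L\}}\le CL^{2\al}\qquad(L<\tau),
\end{equation}
where discarded particles contribute zero. Adjacent intervals $J,J'\in\pi^i$ have length ratio at most $2$. Indeed, if $|J'|\le|J|/4$, the parent $J''$ of $J'$ is bad and $3J''\subset3J$, so $J$ would be bad.

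Call the discarded set together with the partitions a \emph{plan}. A plan is specified by at most $C\tau^{2\al}n$ elements of a set of size $n(\tau^{-2}+1)$. So the number of plans arising from outcomes in $E_n$ is at most $\exp(Cn\tau^{2\al}\log(1/\tau))$.

\textsc{Second step}: the feedback. Fix a plan, now regarded as deterministic. Let $\tilde X$ solve \eqref{eq:system} with an additional drift $v^i$, and let $\tilde\mu,\tilde m,\tilde\bL_n$ be the associated quantities. For discarded particles put $v^i=0$. For the others, and for $t\in J\in\pi^i$, put
\[
v^i_t=b(\bar X^i_t,Q_t)-b(\tilde X^i_t,\tilde\mu_t)-\frac{\Pi(\tilde X^i_s-\bar X^i_s)}{|J|},
\]
where $\Pi$ is the projection onto the unit ball. Switch off all the $v^i$ at the first time $\vartheta$ at which $\langle\int_0^t|v^i|^2\rangle=\kappa$, and put $\vartheta=1$ if there is no such time. This system can be solved successively on the intervals of $\cD_{\tau^2}$, and it is adapted. Put
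\[
\dot u^i=\sigma^T(\sigma\sigma^T)^{-1}(\tilde X^i,\tilde m)\,v^i,\qquad u^i_0=0 .
\]
Then $\tilde X$ is the solution of \eqref{eq:system} driven by $W+u$. By (E), Lemma~\ref{lem:shift} applies to $u$.

In the next three steps we consider an outcome in $E_n$ that gives rise to this plan, and for which $(\xi,W+u)$ lies outside the exceptional set of Proposition~\ref{prop:freeze}. We show that $\tilde\bL_n\in U$ if $\tau$ is small.

\textsc{Third step}: the error on one interval. Let $g$ be the path given by Proposition~\ref{prop:freeze}, and let $\hat X^i$ be the first level of $\Gamma^{g,\tilde\mu}(\xi^i,T_{u^i}\bW^i)$. Call $i$ \emph{retained} if it is not discarded and $\|\hat X^i-\tilde X^i\|_\infty\le\ve$. All but a fraction $C\tau$ of the particles are retained. Put $Z^i=\hat X^i-\bar X^i$ for retained $i$, and $Z^i=0$ otherwise. We consider $Z^i$ only up to time $\vartheta$, and only intervals that begin before $\vartheta$. For $t\le\vartheta$,
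\begin{equation}\label{eq:mismatch}
|g_t-m^Q_t|+\dbl(\tilde\mu_t,Q_t)\le C\big(\langle|Z^i_t|\rangle+\tau\big).
\end{equation}
Put $\eta(J)=|g-m^Q|_{q,J}$ and $\Delta(J)=|g_s-m^Q_s|+\eta(J)$. By Lemma~\ref{lem:besov}, $\Delta\le C$ and
\begin{equation}\label{eq:eta}
\sum_{J\in\cD_L}\eta(J)^2\le CL^{1/2}.
\end{equation}

Let $i$ be retained, let $J=[s,t]\in\pi^i$, and suppose $|Z^i_s|\le1$. Since $|v^i|\le C/|J|$, the drift of $\hat X^i$, including the contribution of $u^i$, is $b(\bar X^i,Q_\cdot)-Z^i_s/|J|+O(\ve/|J|)$. Hence, for $t'\in J\cap[0,\vartheta]$,
\[
Z^i_{t'}=\frac{t-t'}{|J|}Z^i_s+O(\ve)+\int_s^{t'}\big(\sigma(\hat X^i,g)-\sigma(\bar X^i,m^Q)\big)\,\md\bW^i .
\]
The integral is at most $Cw(|Z^i_s|+\Delta(J)+\ve)$, where $w=\|\bW^i\|_J\le c$ and $C$ does not depend on $c$. To see this, apply the Lipschitz estimates in (R1) and (R2) to the system
\[
\md x=w\,\sigma(x,g)\,\md(\bW^i/w)+\md D,\qquad\md y=\sigma(x,g)\,\md(\bW^i/w)
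\]
and to its analogue with $m^Q$. Both drivers are bounded, and the two integrated drifts differ by at most $|Z^i_s|+C\ve$ in variation.

Now fix $c$ small enough. Then, with $e^i_J=C(\|\bW^i\|_J\Delta(J)+\ve)\le1/2$,
\begin{equation}\label{eq:step}
|Z^i_t|\le\tfrac14|Z^i_s|+e^i_J\quad(t\le\vartheta),\qquad\sup_{J\cap[0,\vartheta]}|Z^i|\le2|Z^i_s|+e^i_J .
\end{equation}
As $Z^i_0=0$, the condition $|Z^i_s|\le1$ holds at all partition points by induction.

\textsc{Fourth step}: the error in the mean field. Let $I_l=[l\tau,(l+1)\tau]$ and $z_l=\langle|Z^i_{l\tau}|^2\rangle^{1/2}$. For $J\subset I_l$ we have $\Delta(J)\le2\Delta(I_l)\le C(z_l+\tau+\eta(I_l))$, by \eqref{eq:mismatch}. Iterate \eqref{eq:step} inside $I_l$ and take the quadratic mean over $i$. For small $\tau$ this gives
\[
z_{l+1}\le\tfrac12z_l+C\tau^\al\big(\tau+\eta(I_l)\big),\qquad
\Big\langle\sup_{I_l\cap[0,\vartheta]}|Z^i|^2\Big\rangle^{1/2}\le Cz_l+C\tau^\al\big(\tau+\eta(I_l)\big).
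\]
By \eqref{eq:eta}, $\sum_lz_l^2\le C\tau^{2\al+1/2}\le C\tau$. Let $\delta_l$ be the supremum over $I_l\cap[0,\vartheta]$ of the left-hand side of \eqref{eq:mismatch}. Then
\begin{equation}\label{eq:delta}
\sum_l\delta_l^2+\sum_l\Big\langle\sup_{I_l\cap[0,\vartheta]}|Z^i|^2\Big\rangle\le C\tau .
\end{equation}

\textsc{Fifth step}: the cost. Particles that are neither retained nor discarded contribute at most $C\ve\tau^{-4}=C\tau$ to $\langle\int_0^\vartheta|v^i|^2\rangle$. For retained particles, the terms with $b$ contribute at most $C\tau$, by \eqref{eq:delta}. If $J'$ follows $J=[s,t]$ in $\pi^i$, then $|J'|\ge|J|/2$, and \eqref{eq:step} gives
\[
\frac{|Z^i_t|^2}{|J'|}\le\frac14\,\frac{|Z^i_s|^2}{|J|}+\frac{4(e^i_J)^2}{|J|}.
\]
Summing this inequality, we obtain
\[
\Big\langle\int_0^\vartheta|v^i|^2\md t\Big\rangle\le C\tau+C\Big\langle\sum_l\ \sum_{J\in\pi^i,\,J\subset I_l}\frac{\|\bW^i\|_J^2\,\big(\eta(J)^2+\delta_l^2\big)}{|J|}\Big\rangle .
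\]
There are three kinds of terms in the last sum.
\begin{itemize}
\item By \eqref{eq:eta}, those with $\eta$ total at most $C\sum_{L\le\tau}L^{2\al-1/2}\le C\tau^{2\al-1/2}$.
\item By \eqref{eq:delta}, those with $\delta_l$ and $|J|=\tau$ total at most $C\tau^{2\al}$.
\item By \eqref{eq:count}, \eqref{eq:delta} and $\|\bW^i\|_J\le1$, those with $\delta_l$ and $|J|<\tau$ total at most $C\tau\sum_{L\ge\tau^2}L^{2\al-1}\le C\tau^{4\al-1}$.
\end{itemize}
Since $\al>1/4$, the cost is at most $C\tau^{2\al-1/2}=C\kappa^2<\kappa$ for small $\tau$. So the feedback is never switched off, and $\vartheta=1$.

We now have $\|g-m^Q\|_\infty+d(\tilde\mu,Q_\cdot)\le C\tau^{1/2}$, $\langle|u^i|_{1,[0,1]}^2\rangle\le C\kappa$ and $\langle\|\bW^{\bi}\|_{[0,1]}^2\rangle\le C$. By Proposition~\ref{prop:freeze}, \eqref{eq:stab} and the remark after Lemma~\ref{lem:besov}, $\langle1\wedge d_\infty(\tilde\bX^{\bi},\bar\bX^{\bi})\rangle$ tends to $0$ with $\tau$, uniformly in $n$ and in the outcome. Hence $\tilde\bL_n\in U$ for small $\tau$.

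\textsc{Conclusion}. On $E_n$, for at least one plan, either $\tilde\bL_n\in U$ or $(\xi,W+u)$ lies in the exceptional set. A union bound and Lemma~\ref{lem:shift} give, for small $\tau$ and large $n$,
\[
\PP[E_n]\le\exp\Big(Cn\big(\tau^{2\al}\log(1/\tau)+\sqrt\kappa\big)\Big)\Big(\PP[\bL_n\in U]^{1-\sqrt\kappa}+e^{-(a+1)n}\Big).
\]
Use \eqref{eq:En}, let $n\to\infty$ and then $\tau\to0$, and finally take the infimum over $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:tight}, for each $A$ there is a compact $\mathcal C_A\subset\cX$ with $\PP[\bL_n\notin\mathcal C_A]\le e^{-An}$ for large $n$. The topology used in this section is Hausdorff and weaker than that of $\cX$. For closed $F\subset\cX$, a finite covering of $F\cap\mathcal C_A$ gives
\begin{equation}\label{eq:upper}
\limsup_n\tfrac1n\log\PP[\bL_n\in F]\le-\min\Big(A,\inf_{F\cap\mathcal C_A}\bJ^*\Big).
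\end{equation}
With Lemma~\ref{lem:upper}, this proves the upper bound.

Assume (E), and let $U\ni\mu$ be open in $\cX$. The compact set $\mathcal C_A\setminus U$ is disjoint from some neighbourhood of $\mu$ in the weaker topology. So Proposition~\ref{prop:lower}, with $A>\bJ(\mu)$, gives the lower bound on $\cX$. It also gives $\bJ^*\le\bJ$. Hence $\bJ=\bJ^*$ is lower semicontinuous, and it is good by \cite[Lemma~1.2.18]{DZ}.

The last assertion follows from the contraction principle and the identity
\[
\inf\{\Ent(R\,|\,P):R\circ\psi^{-1}=Q\}=\Ent(Q\,|\,P\circ\psi^{-1}),
\]
applied to the solution map $\psi$ of \eqref{eq:frozen}.
\end{proof}

\section{Application: enhanced propagation of chaos}\label{sec:poc}

To identify the zeros of $\bJ$ we need uniqueness for the McKean--Vlasov equation. It follows from the gain of regularity in Lemma~\ref{lem:tele}.

\begin{lemma}\label{lem:lip}
Let $[g]_{1/4},[g']_{1/4}\le K$ and $g_0=g'_0$, and put $\Delta=[g-g']_{1/4}+d(\nu,\nu')$. Let $Y,Y'$ solve the frozen equations with data $(g,\nu)$ and $(g',\nu')$ and the same $(\xi,W)$ of law $P$. Then, with $C$ depending on $K$,
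\[
\big[\EE\phi(Y)-\EE\phi(Y')\big]_\al\le C\Delta,\qquad\EE|(Y-Y')_I|\le C\Delta|I|^{1/4}.
\]
\end{lemma}

\begin{proof}
We may assume $\Delta>0$. Put $Z=(Y-Y')/\Delta$, $\zeta=(g-g')/\Delta$ and $V=(\phi(Y)-\phi(Y'))/\Delta$. Iterating \eqref{eq:stab} over the intervals in \eqref{eq:cut} gives
\[
\|Z\|_\infty\le\Theta:=\exp\big(C+C\om[\bW]([0,1])\big).
\]
By \eqref{eq:transl} and Borell's inequality, as in \cite{CLL}, $\om[\bW]([0,1])\le C(1+x^q)$ with probability at least $1-e^{-x^2/2}$. Since $q<2$, all moments of $\Theta$ are finite.

By Taylor's formula, $\md Z=\Sigma\,\md\bW+O(\Theta)\md t$ and $\md V=f\,\md\bW+O(\Theta)\md t$. Here $\Sigma$ and $f$ are linear in $(Z,\zeta)$, with coefficients that are $C_b^\infty$ functions of $(Y,Y',g,g')$. After dividing $(Z,\zeta,V)$ by $\Theta$ these paths are bounded, so we can cut off the vector fields and use (R2). Let $f'$ be the derivative of $f$ along the vector fields driven by $W$. Put $w=\|\bW\|_I\le\|\bW\|_\al|I|^\al$ and $\eta=|I|+|(g,g',\zeta)|_{q,I}$. Then
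\begin{gather*}
\Big|V_I-f_sW_I-f'_s\int_IW\,\md W\Big|\le C\Theta\big(w^3+w\eta+\eta^3+|I|\big),\\
|f_I-f'_sW_I|\le C\Theta(w^2+\eta),\qquad|f'_I|+|Z_I|\le C\Theta(w+\eta).
\end{gather*}
For $w\le1$ these bounds come from (R2). For $w>1$ they hold because $Z,V,f,f'$ are $O(\Theta)$.

By Lemma~\ref{lem:besov}, $\sum_{I\in\cD_l}\eta^2\le Cl^{1/2}$ and $\eta\le C|I|^{1/4}$. This gives the second assertion. It also shows that Lemma~\ref{lem:tele} applies, with $B'=W$ and $f'$ not acting on $B''$. The squares of the expected remainders in the expansion of $V_I$ sum over $\cD_l$ to at most $C(l^{6\al-1}+l)\le Cl^{2\al}$. Hence $[\EE V]_\al\le C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poc}]
Let $Q,Q'$ be admissible fixed points whose marginals agree on $[0,t_0]$; this is true for $t_0=0$. Let $t_1=(t_0+\ell)\wedge1$. Take
\[
g=m^Q,\qquad g'=g+(m^{Q'}-m^Q)_{\cdot\wedge t_1},\qquad\nu_t=Q_t,
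\]
and let $\nu'_t$ equal $Q'_t$ up to $t_1$ and $Q_t$ afterwards. By Lemma~\ref{lem:besov}, stopping a path increases $[\cdot]_{1/4}$ and $[\cdot]_\al$ by at most a constant factor. So Lemma~\ref{lem:lip} applies, with a constant independent of $t_0$ and $\ell$.

The path $g-g'$ is $\EE\phi(Y)-\EE\phi(Y')$ stopped at $t_1$, and $Y=Y'$ on $[0,t_0]$. Thus $[g-g']_\al\le C\Delta$, $\|g-g'\|_\infty\le C\Delta\ell^\al$ and $d(\nu,\nu')\le C\Delta\ell^{1/4}$. It follows that
\[
\Delta^2\le C\Delta^2\Big(\ell^{1/2}+\sup_L\min\big(L^{2\al-1/2},\ell^{2\al}L^{-3/2}\big)\Big).
\]
The bracket tends to $0$ with $\ell$. So $\Delta=0$ for some $\ell>0$ independent of $t_0$. After finitely many steps all marginals agree, and then $Q=\Phi(Q)=\Phi(Q')=Q'$.

By Pinsker's inequality, $\bJ(\mu)=0$ forces $\mu=F^k(P)\circ(\Gamma^Q)^{-1}$, and hence $Q=\Phi(Q)$. By \eqref{eq:upper} with $F=\cX$ and $A=1$, the function $\bJ^*$ has a zero in $\mathcal C_1$. As $\bJ\le\bJ^*$, the fixed point $\bar Q$ exists and $\bar\mu$ is the only zero of $\bJ^*$. Now \eqref{eq:upper} with $F$ the complement of an open neighbourhood of $\bar\mu$ gives the exponential decay.

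Finally, by exchangeability, the mean of $\bL_n$ differs from the law of $\bX^{(1,\dots,k)}$ by $O(1/n)$ in total variation. This gives the weak convergence.
\end{proof}

\section{Two counterexamples}\label{sec:counter}

\subsection{A smooth system without a large deviation principle}

The example has two parts. A detector reads the initial data and emits a very small signal, of size about $\exp(-n^{1/5})$, when $n$ belongs to a sparse sequence. A degenerate multiplicative noise can amplify this signal to size one at cost $O(n)$. For certain other values of $n$, a signal large enough to be amplified is far less likely.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i)]
Take smooth functions $\psi,\chi,\theta:\R\to[0,1]$ as follows. The function $\psi$ equals $1$ on $[2,4]$ and is supported in $[3/2,5]$. The function $\chi$ is supported in $[-1,1]$ and $\chi(0)=1$. The function $\theta$ vanishes on $(-\infty,1/8]$ and equals $1$ on $[1/4,\infty)$. The functions $\psi_l=\psi(4^l\,\cdot)$, $l\ge1$, have disjoint supports.

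Let $n_l\ge4^l$ be rapidly increasing powers of two, to be chosen below, and put
\[
\ve_l=\exp(-n_l^{1/20}),\qquad\ve_l'=\exp(-n_l^{1/10}),\qquad\ve_l''=\exp(-n_l^{1/5}).
\]
A particle has coordinates $(\xi,u,v,y)$. The coordinate $\xi$ is uniform on $[0,1]$ and does not move. The others start from $0$ and solve
\begin{align*}
\dot u^i&=\sum_l\ve_l\,\psi_l(\xi^i)\av{\chi\big(n_l^2(\xi^i-\xi^j)\big)}_j,\\
\dot v^i&=\sum_l\ve'_l\,\psi_l(\xi^i)\av{\psi_l(\xi^j)\,\theta(n_lu^j/\ve_l)}_j,\\
\md y^i&=(M_t+a_t)\,\md t+\tanh(y^i)\,\md\bW^i,
\end{align*}
where
\[
M_t=\av{\tanh^2y^j_t},\qquad a_t=\sum_la^l_t,\qquad a^l_t=\ve''_l\av{\psi_l(\xi^j)\,\theta(4^lv^j_t/\ve'_l)} .
\]
This system has the form \eqref{eq:CL}. Its coefficients are in $C_b^\infty$, because $\ve_ln_l^{2N}$, $\ve'_l(n_l/\ve_l)^N$ and $\ve''_l(n_l/\ve'_l)^N$ are summable for each $N$. The signal $a\ge0$ depends only on the initial data. By the chain rule, $S^i=\sinh y^i$ satisfies
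\begin{equation}\label{eq:sinh}
S^i_t=\int_0^te^{W^i_t-W^i_s}\sqrt{1+(S^i_s)^2}\,(M_s+a_s)\,\md s,\qquad M_t=\Big\langle\frac{(S^j_t)^2}{1+(S^j_t)^2}\Big\rangle .
\end{equation}

\textsc{First step}: there is $C_*$, depending only on $H$, such that
\begin{equation}\label{eq:likely}
\PP[M_1\ge1/4]\ge e^{-C_*n}\qquad\text{for }n=n_l .
\end{equation}
If $n_l$ is large, then with probability at least $1/2$, a fraction at least $4^{-l}$ of the particles have $\psi_l(\xi^i)=1$. For these particles the term $j=i$ gives $u^i_t\ge\ve_lt/n_l$. Hence $v^i_t\ge\ve_l'4^{-l}(t-1/4)$, and so $a_t\ge4^{-l}\ve''_l$ on $[1/2,1]$.

Write $n=2^{J+1}$, and fix disjoint groups $G_0,\dots,G_J$ of particles with $|G_j|=2^{-j-1}n$. Put $t_j=\frac12+\frac1{2(j+1)}$ and $I_j=[t_{2j+1},t_{2j}]$. Let $\rho_j=2^{-j-3}$ for $j<J$, let $\rho_J=4^{-l}\ve''_l$, and put $x_j=-\log(\rho_j|I_{j+1}|)$. Consider the event that
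\begin{equation}\label{eq:ramp}
W^i_t-W^i_s\ge x_j\qquad\text{for all }0\le j\le J,\ i\in G_j,\ s\in I_{j+1},\ t\in I_j .
\end{equation}
On this event, suppose that $M+a\ge\rho_j$ on $I_{j+1}$. Then \eqref{eq:sinh} gives $S^i\ge1$ on $I_j$ for all $i\in G_j$, and so $M\ge2^{-j-2}$ on $I_j$. Downward induction from $j=J$ yields $M_1\ge1/4$.

The gap between $I_{j+1}$ and $I_j$ has length of order $(j+1)^{-2}$. A linear ramp of height $x_j+C$ across it has squared Cameron--Martin norm at most $C(j+1)^2x_j^2$, since for $H\le1/2$ this norm is dominated by the $L^2$ norm of the derivative. So each $i\in G_j$ satisfies \eqref{eq:ramp} with probability at least $\exp(-C(j+1)^2x_j^2)$. We have $x_j\le C(j+1)$ for $j<J$, while $x_J\le Cn^{1/5}$ and $|G_J|=1$. By independence, minus the logarithm of the probability of \eqref{eq:ramp} is at most
\[
Cn\sum_{j\ge0}2^{-j}(j+1)^4+Cn^{2/5}\log^2n\le Cn .
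\]
Since the noise is independent of the initial data, \eqref{eq:likely} follows.

\textsc{Second step}: if $n_l$ is large enough, then for every $n$,
\begin{equation}\label{eq:silent}
\PP[a^l\not\equiv0]\le2^{n_l^2}e^{-(C_*+3)n}.
\end{equation}
If $a^l\not\equiv0$, then $v^j_1>4^{-l}\ve'_l/8$ for some $j$ with $\psi_l(\xi^j)>0$. So more than a fraction $4^{-l}/8$ of the particles satisfy $\psi_l(\xi^i)>0$ and $u^i_1>\ve_l/(8n_l)$. Call these particles crowded. More than a fraction $1/(8n_l)$ of all particles lie within $n_l^{-2}$ of a given crowded one. Hence a maximal family of crowded particles at mutual distances greater than $2n_l^{-2}$ has at most $8n_l$ members. All crowded particles therefore lie in at most $48n_l$ cells of the grid of mesh $n_l^{-2}$. A union bound over sets of cells and sets of particles gives
\[
\PP[a^l\not\equiv0]\le2^{n_l^2}\,2^n\,(48/n_l)^{4^{-l}n/8},
\]
which implies \eqref{eq:silent}.

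\textsc{Third step}: choice of the sequence. Put $O_n=\max_{i\le n}\sup_{s,t}e^{W^i_t-W^i_s}$, and suppose $a\le\eta$. As long as $S^*=\max_iS^i\le1$, \eqref{eq:sinh} gives $S^*_t\le2O_n\int_0^t(S^*_s+\eta)\,\md s$. By Gronwall's lemma, $M_1\le1/8$ whenever $\eta e^{2O_n}\le1/4$.

Given $n_1,\dots,n_l$, choose $n'_l>n_l$ with $\sum_{l'\le l}2^{n_{l'}^2}\le e^{n'_l}$. Then choose $n_{l+1}$ large enough for the first two steps, and such that $\ve''_{l+1}\le\ve''_l/2$ and
\[
\PP\big[2\ve''_{l+1}\exp(2O_{n'_l})>1/4\big]\le e^{-(C_*+2)n'_l}.
\]
If $a^1,\dots,a^l$ vanish, then $a\le2\ve''_{l+1}$. With \eqref{eq:silent} we get
\begin{equation}\label{eq:unlikely}
\PP[M_1>1/8]\le2e^{-(C_*+2)n}\qquad\text{for }n=n'_l .
\end{equation}

The variable $M_1$ is a weakly continuous function of $\mu^n_1$, and the closed set $\{M_1\ge1/4\}$ is contained in the open set $\{M_1>1/8\}$. So any LDP would imply
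\[
\limsup_n\tfrac1n\log\PP[M_1\ge1/4]\le\liminf_n\tfrac1n\log\PP[M_1>1/8].
\]
This contradicts \eqref{eq:likely} and \eqref{eq:unlikely}.
\end{proof}

\subsection{The critical Wasserstein exponent}

We use a rough line integral of the kind studied in \cite{BG2}, and include the short tail estimate that we need.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii)]
Take independent particles in $\R^3$, started at $0$, whose coordinates solve
\[
\md x^1=\md w^1,\qquad\md x^2=\md w^2,\qquad\md x^3=\sin(x^1)\,\md w^2+\md w^3 ,
\]
where $w=(w^1,w^2,w^3)$ is the noise of one particle. Assumptions (A) and (E) hold. The Cameron--Martin norm is dominated by the Sobolev norm of order $H+1/2$. So $h_t=(\sin Nt,\,1-\cos Nt,\,0)$ has squared norm at most $CN^{1+2H}$. Moreover,
\[
x^3_1(w+h)=\int_0^1\sin(w^1+h^1)\,\md w^2+w^3_1+N\int_0^1\sin(w^1_t+\sin Nt)\sin(Nt)\,\md t .
\]
Given $w^1$, the sum of the first two terms has a symmetric law. As $N\to\infty$, the last integral tends to a positive multiple of $\int_0^1\cos w^1_t\,\md t$. Hence $\PP[x^3_1(w+h)\ge cN]\ge c$ for some $c>0$ and all large $N$. The Cameron--Martin formula and Cauchy--Schwarz give $\PP[x^3_1\ge cN]\ge c^2\exp(-CN^{1+2H})$.

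Let $r=1+2H$. With probability at least $e^{-Cn}$, the first particle has $x^3_1\ge n^{1/r}$. In that case the paths with $x^3_1\ge n^{1/r}$ contribute at least $1$ to the $r$-th moment of $x^3_1$ under $\bL_n$. Compact sets in the $r$-Wasserstein metric have uniformly integrable $r$-th moments. So $\bL_n$ lies outside any fixed compact set with probability at least $e^{-Cn}$ for large $n$, and exponential tightness fails. On a Polish space this rules out an LDP with good rate function \cite[Exercise~4.1.10]{DZ}.
\end{proof}

\appendix
\section{Proofs of the technical lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:besov}]
By continuity it suffices to consider partitions with dyadic endpoints. Each interval of such a partition is a non-overlapping union of dyadic intervals, at most two of each length. By the inequalities of Minkowski and H\"older, for $J\in\cD_L$,
\[
|h|_{q',J}\le2\sum_{l\le L}\Big(\sum_{I\in\cD_l,\,I\subset J}|h_I|^{q'}\Big)^{1/q'}
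\le2\sum_{l\le L}(L/l)^{1/q'-1/2}\Big(\sum_{I\in\cD_l,\,I\subset J}|h_I|^2\Big)^{1/2}.
\]
The norm of the right-hand side in $\ell^2(\cD_L)$ is at most $2[h]_\theta\sum_{l\le L}(L/l)^{1/q'-1/2}l^\theta\le CL^\theta[h]_\theta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:borell}]
Consider one component $G$ and an interval $I=[a,a']$. Up to a constant, $t\mapsto\EE[G_IG_t]$ equals $\frac12(v(|t-a|)-v(|t-a'|))$. Its total variation is at most $C|I|^{2\beta}$. To see this, use the bound on $v'$ within distance $|I|$ of $I$, and the bound on $v''$ together with $\beta<1/2$ elsewhere. Thus, for every partition $\{I'\}$,
\begin{equation}\label{eq:cov}
\sum_{I'}|\EE[G_IG_{I'}]|\le C|I|^{2\beta};
\end{equation}
compare \cite{FGGR}. So the covariance has two-dimensional $1/(2\beta)$-variation at most $C|t-s|^{2\beta}$ on $[s,t]^2$. By \cite[Theorems 15.33 and 15.42]{FV} and the Borel--Cantelli lemma, the lifts of the dyadic approximations converge almost surely. All moments of the $\al$-H\"older norm of the limit are bounded in terms of $C_0$ and the dimension.

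By \eqref{eq:cov} and Schur's test, the covariance matrix of $(G_I)_{I\in\cD_L}$ has operator norm at most $CL^{2\beta}$. Hence $[h]_\al\le C|h|_{\mathcal H}$ for every $h$ in the Cameron--Martin space $\mathcal H$.

By Markov's inequality there is $M_0$ with the following property. For large $n$, some compact set $\mathcal T\subset\mathcal T_n$ of probability at least $1/2$ consists of configurations $B$ whose dyadic approximations converge and for which $\langle\|\bB^{(j_1,j_2,j_3)}\|_\al^8\rangle\le M_0$. By Borell's inequality \cite{Bo}, with probability at least $1-e^{-An}$ we have $G=B+h$ with $B\in\mathcal T$ and $\sum_i|h^i|_{\mathcal H}^2\le2An$. This gives \eqref{eq:good}. The dyadic approximations of $h$ converge in $q$-variation, so $\mathbf G=T_h\bB$ by (R1).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
We have $t^{2H}=c_H\int_0^\infty(1-e^{-x^2t^2})x^{-1-2H}\md x$, and each $1-e^{-x^2t^2}$ is the variance function of a Gaussian process with stationary increments. Let $W^<$ and $W^>$ be independent, with i.i.d.\ components whose variance functions are the integrals over $(0,N)$ and $(N,\infty)$ respectively. The first variance function is smooth on $\R$, so $W^<$ has $C^1$ paths.

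For $j\le2$ we have $|t^j\partial_t^j(1-e^{-x^2t^2})|\le C(1\wedge x^2t^2)$. This gives the required bounds for $W^<$, since $t^{2H}\le t^{2\beta}$. It also gives them for $\La W^>$, since $\La^2x^{-2H}\le x^{-2\beta}$ for $x\ge N$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bessel}]
Let $w$ be a scalar fractional Brownian motion, and let $\psi_I$ be step functions with disjoint supports. Then
\begin{equation}\label{eq:orth}
\EE\Big|\sum_I\int\psi_I\,\md w\Big|^2\le2\sum_I\EE\Big|\int\psi_I\,\md w\Big|^2 .
\end{equation}
For $H=1/2$ this is clear. For $H<1/2$ it follows from the formula
\[
\EE\Big|\int\psi\,\md w\Big|^2=c_H\iint_{\R^2}|\psi(x)-\psi(y)|^2|x-y|^{2H-2}\md x\,\md y ,
\]
because at most two of the $\psi_I$ contribute at each point $(x,y)$.

Inequality \eqref{eq:orth} gives the first bound in \eqref{eq:bessel}. For an off-diagonal entry of the second, condition on the component in the integrand, apply \eqref{eq:orth} to the piecewise linear approximations, and pass to the limit in $L^2$. By scaling, each summand has second moment at most $Ca_I^2(lL)^{2H}$.

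A diagonal entry equals $\sum a_IU_Iw_I$, where $U_I=\frac12(w_{[u,s]}+w_{[u,t]})$ for $I=[s,t]$. By Wick's formula, its variance is at most twice the second moment of the same sum with $U_I$ computed from an independent copy of $w$. By \eqref{eq:orth}, this is at most $C(lL)^{2H}\sum a_I^2$. The means $\EE[U_Iw_I]=\frac12(|t-u|^{2H}-|s-u|^{2H})$ lie in $[0,l^{2H}]$ and sum to at most $L^{2H}$. Their squares therefore sum to at most $(lL)^{2H}$, and Cauchy--Schwarz bounds the squared mean of the entry as required.

So $(W^1,W^2)$ satisfies \eqref{eq:bessel} at all scales with some constant, which we call $C_1/2$. For fixed $\tau$, the condition \eqref{eq:bessel} concerns finitely many matrices of second moments. Their empirical versions converge in probability, by the law of large numbers for $U$-statistics; the pairs with $i=j$ have total weight $1/n$. This proves the second assertion.
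\end{proof}

\end{document}
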